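# Packing stars with a spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Conradi, Khan, Stade, Wong, Yan and Zhang recently gave $O(\log n)$-approximation algorithms for packing $n$ star-shaped polygons into a convex container of minimum area, with and without rotations. Their proof relies on the constant-factor approximation for asymmetric TSP. We give a short, self-contained proof of the same theorem. Each star is treated as a thickened letter V, and a minimum spanning tree orders the V's. The rotational case follows because thickness, suitably normalized, is invariant under rotation.

## 1. Introduction

A *star* is a simple polygon $P$ with a point $q$ such that the segment $qp$ lies in $P$ for every $p\in P$. A *packing* places polygons with pairwise disjoint interiors. We seek a packing in a convex container of least area. In the translational problem the polygons may only be translated. In the rotational problem they may also be rotated.

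**Theorem** (Abrahamsen et al. [1, Theorem 1]). *There are polynomial-time $O(\log n)$-approximation algorithms for both translational and rotational packing of $n$ star-shaped polygons into a minimum-area convex container.*

**Previous work.** For convex polygons, Alt, de Berg and Knauer [2] gave constant-factor approximations, and Kurpisz and Suter [3] improved the constant for rectangular containers. For stars, the theorem above is the best known result, and the proof in [1] is the only one I know.

That proof groups the stars by length, width and orientation, and turns them into "bowls". It stacks the bowls using the constant-factor approximation for asymmetric TSP, a deep theorem of Svensson, Tarnawski and Végh [4]. This gives ratio $O(\log^2 n)$, and a charging argument removes one logarithm. For rotations, a further construction straightens each stack one piece at a time while keeping the pieces disjoint.

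**What is new.** The theorem is unchanged. The proof is simpler in three ways.

1. *Asymmetric TSP is not needed.* Up to a constant factor, it does not matter how the spikes of one star fit into the slits of the next. Two slopes and one thickness per star determine a symmetric stacking cost, so a minimum spanning tree suffices.
2. *One greedy classification replaces the grouping by length, width and orientation.* The logarithm then comes from a single count of overlapping regions.
3. *No packing has to be straightened.* The rotational case follows from the translational lower bound, sorting, and a geometric series.

Beyond textbook facts, we use only the shelf-packing lemma of [2], which is proved in the appendix.

**Borrowed ideas.** The plan of stacking similar stars along two arms and packing the stacks as convex objects is from [1]. Lemma 6 is an affine version of the "core" argument in [1, §3.6]. Lemma 5 combines test lines [1, §3.2] with two devices that [1, §4] uses for rotations: enclosing a star between its neighbours, and bounding the variation of arm directions. Here these devices bound the entire stacking cost. Spanning trees were used to stack disks in [5] and parallelepipeds in [6], and our distance $d$ resembles the spacing in [6].

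**Conventions.** We assume $n\ge2$. We write $|X|$ for area, $\|\cdot\|$ for the Euclidean or operator norm, and $D$ for the closed unit disc. Implied constants are absolute unless indicated. We use two elementary facts.

- **(F1)** The interior of a simple polygon is path-connected and dense in the polygon. Hence, in a packing, the interior of one polygon misses every other polygon. Also, no three polygons of a packing share a segment, since near a generic point of it each would cover one of its two sides.
- **(F2)** A compact convex set that contains a segment of length $r$, and has extent $w$ perpendicular to it, has area at least $rw/2$. To see this, take the tallest triangle on each side of the segment.

## 2. The algorithm

### Frames and types

For each star $P$, find a point $q_P$ that sees all of $P$, by intersecting the inner half-planes of its edges. Call it the *centre*. When describing a single star, we put its centre at the origin.

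Choose vertices $u=u_P$ and $v=v_P$ maximizing $|\det(u,v)|$, labelled so that $\|u\|\ge\|v\|$. By convexity, they maximize $|\det|$ over all pairs of points of $P$. Cramer's rule gives
$$P\subseteq\{su+tv:\ |s|,|t|\le1\}.\tag{1}$$
The *frame* of $P$ is the linear map $A_P$ that sends $(1,1)$ to $u$ and $(-1,1)$ to $v$. Then $A_P^{-1}P\subseteq2D$, and $|\det A_P|$ is the area of the triangle $0uv$.

We build a list of matrices, called *types*, by processing the stars in any order. If the list contains some $T$ with
$$\|T^{-1}A_P-I\|\le 1/10,$$
assign $P$ to one such type $T$. Otherwise append $A_P$ to the list and assign $P$ to it.

**Lemma 1.** *For every invertible matrix $M$ and every $K\ge1$, only $O_K(1)$ types $T$ satisfy both $\|M^{-1}T\|\le K$ and $\|T^{-1}M\|\le K$.*

*Proof.* If $T$ and $T'$ are two such types and $T$ is earlier in the list, then
$$1/10<\|T^{-1}T'-I\|\le K\,\|M^{-1}T'-M^{-1}T\|.$$
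So the matrices $M^{-1}T$ are $1/(10K)$-separated points in a four-dimensional ball of radius $K$. ∎

### A star as a thick V

Let $P$ have type $T$, and apply $T^{-1}$ to the plane. We call the resulting coordinates *$T$-coordinates*. In them, $u$ and $v$ lie within $\sqrt2/10<0.15$ of $(1,1)$ and $(-1,1)$, respectively.

The triangle with vertices $0$ and $(\pm1,1)$ contains the disc of radius $0.35$ about $(0,\frac12)$. Moving its vertices by at most $0.15$ changes its support function by at most $0.15$. Therefore
$$(0,\tfrac12)+0.2D\ \subseteq\ \operatorname{conv}P\ \subseteq\ 2.2D.\tag{2}$$

The segments $0u$ and $0v$ lie in $P$ and have slopes $\alpha_P\in[\frac12,2]$ and $\beta_P\in[-2,-\frac12]$. So $P$ contains the graph of
$$f_P(x)=\max(\alpha_Px,\ \beta_Px)$$
over $|x|\le0.85$. The *thickness* of $P$ is
$$\tau_P=\max_{(x,y)\in P}|y-f_P(x)|\le7.$$
It is easy to compute, as the maximum is attained at a vertex or where an edge crosses the $y$-axis.

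For distinct stars of the same type, define
$$d(P,Q)=\tau_P+\tau_Q+3|\alpha_P-\alpha_Q|+3|\beta_P-\beta_Q|.$$
This distance is symmetric, satisfies the triangle inequality, and is $O(1)$. Let $L_T$ be the weight of a minimum spanning tree on the stars of type $T$ under $d$. Put
$$\Phi=\sum_T|\det T|\,(1+L_T).$$
Both our upper bound and our lower bound are in terms of $\Phi$.

### Stacking

**Lemma 2** ([2]; proved in the appendix). *Convex polygons of total area $a$, each of horizontal extent at most $W$ and vertical extent at most $H$, can be packed by translations in polynomial time into a rectangle of area $O(a+WH)$.*

**Proposition 3.** *Stars of horizontal extent at most $W$ and vertical extent at most $H$ can be packed by translations in polynomial time into a rectangle of area $O(\Phi+WH)$.*

*Proof.* Fix a type $T$ and work in $T$-coordinates. List its stars $P_1,\dots,P_m$ in depth-first preorder of the minimum spanning tree. By the triangle inequality, $\sum_i d(P_i,P_{i+1})\le2L_T$. Put the centre of $P_i$ at $(0,z_i)$, where
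$$z_1=0,\qquad z_{i+1}=z_i+d(P_i,P_{i+1}).$$
Then $P_i$ lies in the band
$$\{(x,y):\ |x|\le3,\ \ |y-z_i-f_{P_i}(x)|\le\tau_{P_i}\}.$$
By the definition of $d$, each band lies weakly above the previous one. So this is a packing.

Group the stars by the value of $\lfloor z_i\rfloor$. There are at most $1+2L_T$ groups, and by (2) each lies in a $6\times6$ square. Again by (2), this square fits in a translate of $25\operatorname{conv}P_1$.

Return to the original coordinates. The squares of all types become parallelograms of total area at most $72\Phi$, with extents at most $25W$ and $25H$. Pack them, with their contents, by Lemma 2. ∎

## 3. The lower bound

**Proposition 4.** *If the stars can be packed by translations into a convex container $C$, then $\Phi=O(\log n)\,|C|$.*

Fix such a packing. For each type $T$, partition the plane, in $T$-coordinates, into a grid of half-open squares of side $1/10$, called *cells*. A cell is *occupied* if it contains the centre of a star of type $T$. The main step is that each occupied cell contributes only $O(1)$ to $L_T$.

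**Lemma 5.** *The stars of type $T$ with centres in one cell can be ordered $P_1,\dots,P_m$ so that $\sum_i d(P_i,P_{i+1})=O(1)$.*

*Proof.* Use $T$-coordinates with the origin in the middle of the cell, and let $S$ be the strip $|x|<3/4$. If $P_i$ has centre $(x_i,y_i)$, put
$$F_i(x)=y_i+f_{P_i}(x-x_i),\qquad |x|<3/4.$$
Since $|x_i|\le0.05$, the star $P_i$ contains the graph of $F_i$. Let $P_i'\subseteq P_i$ be the copy of $P_i$ scaled by $1/4$ about its centre. By (2), $P_i'\subseteq S$.

*Step 1: the V's are nested.* Shrinking towards the centre of $P_i$ maps $S\cap\operatorname{int}P_i$ into itself. So every point of this set is joined, within the set, to the connected set $\operatorname{int}P_i'$. Thus $S\cap\operatorname{int}P_i$ is connected.

By (F1), this set misses the graph of $F_j$ for each $j\ne i$, and it is dense in $S\cap P_i$. Hence $S\cap P_i$ lies weakly above or weakly below the graph of $F_j$. In particular, any two of the functions are comparable, and we number the stars so that
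$$F_1\le F_2\le\dots\le F_m.$$
If $F_j\ne F_i$, then $S\cap P_i$ lies on the same side of $F_j$ as the graph of $F_i$ does. By (F1), no three of the functions coincide, so $F_{i-2}\ne F_i\ne F_{i+2}$. Therefore
$$S\cap P_i\text{ lies between the graphs of }F_{i-2}\text{ and }F_{i+2}\qquad(3\le i\le m-2).\tag{3}$$

*Step 2: the slopes vary by $O(1)$ in total.* Write $F_i(x)=\max(\alpha_ix+a_i,\ \beta_ix+b_i)$. The first term is the larger at $x=\frac14$ and $x=\frac12$, so
$$\alpha_i=4F_i(\tfrac12)-4F_i(\tfrac14),\qquad a_i=2F_i(\tfrac14)-F_i(\tfrac12).$$
Likewise, $\beta_i$ and $b_i$ are fixed linear combinations of $F_i(-\frac14)$ and $F_i(-\frac12)$. The four sequences $F_i(\pm\frac14)$, $F_i(\pm\frac12)$ are monotone in $i$ and lie in $[-2,2]$, so each has total variation at most $4$. Hence the numbers
$$\delta_i=|\alpha_{i+1}-\alpha_i|+|\beta_{i+1}-\beta_i|+|a_{i+1}-a_i|+|b_{i+1}-b_i|$$
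satisfy $\sum_i\delta_i=O(1)$. Note also that $F_{i+1}-F_i\le\delta_i$ throughout the strip.

*Step 3: the thicknesses sum to $O(1)$.* Some point of $P_i'$ is at vertical distance $\tau_{P_i}/4$ from the graph of $F_i$. By (3),
$$\tau_{P_i}/4\ \le\ \sup\,(F_{i+2}-F_{i-2})\ \le\ \delta_{i-2}+\delta_{i-1}+\delta_i+\delta_{i+1}$$
for $3\le i\le m-2$. At most four stars remain, each of thickness at most $7$. So $\sum_i\tau_{P_i}=O(1)$.

Altogether, $\sum_i d(P_i,P_{i+1})\le2\sum_i\tau_{P_i}+3\sum_i\delta_i=O(1)$. ∎

Suppose type $T$ has $k_T$ occupied cells. Joining their paths by $k_T-1$ further edges shows that $1+L_T=O(k_T)$.

Shift the occupied cells by $(0,\frac12)$ in $T$-coordinates, and let $U_T$ be their union, viewed in the original plane. Then $|U_T|=k_T|\det T|/100$, so
$$\Phi=O\Big(\sum_T|U_T|\Big).\tag{4}$$
A cell has diameter less than $0.15$. So by (2), for each $p\in U_T$ there is a packed star $P$ of type $T$ with
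$$p+\tfrac1{20}TD\ \subseteq\ \operatorname{conv}P\ \subseteq\ p+3\,TD.\tag{5}$$
In particular, $U_T\subseteq C$. It remains to bound how often the sets $U_T$ overlap.

**Lemma 6.** *If $U_T\cap U_{T'}\ne\emptyset$ and $|\det T'|\le2|\det T|$, then $\|T^{-1}T'\|\le120$.*

*Proof.* Let $\sigma_1\ge\sigma_2$ be the semi-axes of the ellipse $T^{-1}T'D$. Then $\sigma_1=\|T^{-1}T'\|$ and $\sigma_1\sigma_2\le2$. Suppose $\sigma_1>120$. Then $T\ne T'$ and $3\sigma_2<1/20$.

Take $p\in U_T\cap U_{T'}$, and let $P$ and $Q$ be the stars of types $T$ and $T'$ given by (5). Apply $T^{-1}$, and then a rigid motion that moves $p$ to the origin and makes the major axis of the ellipse horizontal. By (5):

- $P$ lies in $|x|\le3$ and has points with $y\ge1/20$ and with $y\le-1/20$.
- $Q$ lies in $|y|\le3\sigma_2$ and has points with $x\ge6$ and with $x\le-6$.

Consider the rectangle $[-3,3]\times[-3\sigma_2,3\sigma_2]$. By (F1), the interior of $P$ contains a path across it from bottom to top, and the interior of $Q$ contains a path across it from left to right. Two such paths meet, which is impossible in a packing. ∎

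*Proof of Proposition 4.* Each $|\det T|$ is the area of a triangle in $C$, so $|\det T|\le|C|$. Since $\sum_Tk_T\le n$, the types with $|\det T|\le|C|/n$ contribute at most $|C|$ to the sum in (4).

Divide the other types into $\lceil\log_2n\rceil$ classes, in each of which $|\det T|$ varies by a factor of at most $2$. Fix a class and a point $p$ that lies in $U_M$ for some type $M$ of the class. By Lemma 6, every type $T$ of the class with $p\in U_T$ satisfies $\|M^{-1}T\|\le120$ and $\|T^{-1}M\|\le120$. By Lemma 1, there are $O(1)$ such types.

So the sets $U_T$ of one class cover each point of $C$ only $O(1)$ times, and their areas sum to $O(|C|)$. Now sum over the classes and apply (4). ∎

## 4. Proof of the theorem

Let $r=\max_P\|u_P\|$. By (1), every star has diameter at most $4r$.

### Translations

Choose the $x$-axis parallel to a longest $u_P$, and let $H$ be the largest vertical extent of a star. By (F2), every feasible container $C$ has $|C|\ge rH/2$. Proposition 3 gives a rectangle of area $O(\Phi+rH)$. By Proposition 4, this is $O(\log n)\,|C|$.

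### Rotations

Rotate each star so that
$$u_P=(r_P,0),\qquad v_P=(e_P,\pm h_P),\qquad\text{where } r_P,h_P>0\text{ and }|e_P|\le r_P.$$
Form the types of these rotated stars and apply Proposition 3. Put $h=\max_Ph_P$. By (1), all vertical extents are at most $2h$, so the output has area $O(\Phi+rh)$.

Let $C$ be the container of any rotational packing. It contains a segment of length $r$. It also contains a congruent copy of a triangle $0u_Pv_P$ with $h_P=h$. This triangle has area $r_Ph/2$ and sides of length at most $2r_P$. So its smallest altitude, which is its minimum width, is at least $h/2$. By (F2),
$$rh\le4|C|.\tag{6}$$
We now bound $\Phi$ in three steps.

**Slopes.** All the vectors $u_P$ are parallel, so $\alpha_P$ is constant within each type. Sorting a type by $\beta_P$ gives a path of weight at most $2\sum_P\tau_P+O(1)$. Writing $T(P)$ for the type of $P$, we get
$$\Phi=O\Big(\sum_T|\det T|+\sum_P|\det T(P)|\,\tau_P\Big).\tag{7}$$

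**Types.** For integers $i,j\ge0$, let $M=\operatorname{diag}(2^{-i}r,\,2^{-j}h)$. Suppose that $r_P\in(2^{-i-1}r,2^{-i}r]$ and $h_P\in(2^{-j-1}h,2^{-j}h]$. The matrix with columns $M^{-1}u_P$ and $M^{-1}v_P$ has entries in $[-1,1]$ and determinant at least $1/4$ in absolute value. So $M^{-1}A_P$ and its inverse have norm $O(1)$.

Every type is the frame of some star, so by Lemma 1 each pair $(i,j)$ accounts for $O(1)$ types. Hence
$$\sum_T|\det T|=O\Big(\sum_{i,j\ge0}2^{-i-j}rh\Big)=O(rh).\tag{8}$$

**Thicknesses.** Define
$$\mu_P=|\det A_P|\cdot\max\{\,|\min(s,t)|:\ su_P+tv_P\in P\,\}.$$
This number does not change when $P$ is rotated together with $u_P$ and $v_P$. We claim that, for any orientations of the stars and the resulting types,
$$|\det T(P)|\,\tau_P=\Theta(\mu_P).\tag{9}$$

In $T(P)$-coordinates, $y-f_P(x)=\min(y-\beta_Px,\ y-\alpha_Px)$. The first linear form vanishes at $v_P$ and has a value $c\in[1,4]$ at $u_P$. The second vanishes at $u_P$ and has a value $c'\in[1,4]$ at $v_P$. At the point $su_P+tv_P$ we therefore have
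$$|y-f_P(x)|=|\min(cs,c't)|,$$
which lies between $|\min(s,t)|$ and $4|\min(s,t)|$. Also $0.9^2\le|\det A_P|/|\det T(P)|\le1.1^2$. This proves (9).

For the analysis only, give the stars the orientations they have in $C$, carrying along $q_P$, $u_P$ and $v_P$. Form the types of this instance, and let $\Phi^*$ be its value of $\Phi$. The thicknesses within a type sum to at most $7+L_T$: root the spanning tree and charge each non-root star to its parent edge. So (9) gives $\sum_P\mu_P=O(\Phi^*)$.

This instance packs into $C$ by translations, so $\Phi^*=O(\log n)\,|C|$ by Proposition 4. Applying (9) again, now to the orientations chosen by the algorithm, gives
$$\sum_P|\det T(P)|\,\tau_P=O\Big(\sum_P\mu_P\Big)=O(\log n)\,|C|.\tag{10}$$

By (6), (7), (8) and (10), the output has area $O(\Phi+rh)=O(\log n)\,|C|$. This completes the proof of the theorem. ∎

**Remark (rational arithmetic).** For rational input, the translational algorithm uses only rational numbers of polynomial length, since the axes can be changed by a rational similarity.

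The exact rotations above involve square roots, but these can be avoided. Use a rational rotation that brings $u_P$ within angle $h_P/(nr_P)$ of the positive $x$-axis. The $y$-coordinates of $u_P$ and $v_P$ are then at most $h_P/n$ and $2h_P$ in absolute value, so the extent bound and (8) change only by constant factors. Stars of one type $T$ have $r_P=\Theta(\|T\|)$ and $r_Ph_P=\Theta(|\det T|)$. For any two of them,
$$|\alpha_P-\alpha_Q|=O\big(|\det(u_P,u_Q)|/|\det T|\big)=O(1/n).$$
So (7) still holds.

## Appendix: proof of Lemma 2

This is the shelf argument of [2], using bounding parallelograms as in [3].

For a convex polygon $B$, let $(e,\eta)$ be the vector from a lowest point to a highest point. Enclose $B$ in the smallest parallelogram with sides $(b,0)$ and $(e,\eta)$. By (F2), $b\eta\le2|B|\le2W\eta$, so $b\le2W$. Lengthen the slanted sides by a factor less than $2$, so that the height becomes $2^{-j}H$ for an integer $j\ge0$. Now $|e|\le2W$, and the parallelograms have total area at most $4a$.

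For each height that occurs, sort the parallelograms by increasing $e$ and place their bases consecutively on a horizontal line. They lean away from each other, so their interiors are disjoint. Start a new row whenever the total base length of the current row reaches $2W$. Each row has total base length at most $4W$, so it fits in a rectangle of width $8W$. Put these rectangles on top of each other.

The rows with base length at least $2W$ have total height at most $4a/(2W)$. There is at most one other row for each $j$, and these rows have total height at most $2H$. The total area is therefore at most $16(a+WH)$. ∎
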